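\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\head}{\mathit{head}}
\newcommand{\mate}{\mathit{mate}}
\newcommand{\dg}{\mathit{deg}}
\newcommand{\Adv}{\mathit{advance}}
\newcommand{\Run}{\mathit{run}}
\newcommand{\Rev}{\mathit{reverse}}

\title{Linear-Time DFS with $(1+\epsilon)n$ Bits\\ and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that for every fixed $\epsilon>0$, the lexicographic depth-first search (DFS) of a directed or undirected graph with $n$ vertices and $m$ edges, given in read-only adjacency arrays, can be executed deterministically in $O(n+m)$ time with $(1+\epsilon)n$ bits of working memory. The best earlier time bounds for $O(n)$ bits were $O(n+m\log^* n)$ and, with randomization, $O(m+n\log^* n)$. The new space bound is optimal up to a constant factor for all $m\ge n$: A lexicographic DFS in time $T$ with $S$ bits is proved to require $TS=\Omega(nm)$. Linear time and $O(n)$ bits are also shown to suffice for topological sorting and for finding strongly connected, biconnected and 2-edge-connected components, cut vertices and bridges.
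\end{abstract}

\section{Introduction and Related Work}

Depth-first search (DFS) underlies many of the classical linear-time graph algorithms~\cite{Tar72}. Its textbook implementation keeps two things in memory. One is a bit for each vertex that tells whether the vertex is still \emph{white}, i.e., undiscovered. The other is a stack that holds the path leading to the current vertex. For a graph with $n$ vertices and $m$ edges the former takes $n$ bits, whereas the latter may take $\Theta(n\log n)$ bits (logarithms are binary). We ask how much of the second cost can be avoided if the input is read-only and the running time is to remain $O(n+m)$. A DFS is \emph{lexicographic} if it tries roots in increasing order and neighbors in the order in which the input lists them.

Asano et al.~\cite{Asa14} showed that $O(n)$ bits suffice for a running time of $O(m\log n)$ and that $n+o(n)$ bits suffice for a polynomial running time. Elmasry, Hagerup and Kammer~\cite{ElmHK15} obtained $O((n+m)\log n)$ time with $(\log 3+\epsilon)n$ bits, as well as linear time with $O(n\log\log n)$ bits. Linear time with $O(n+m)$ bits was achieved in~\cite{BanCR16,KamKL16}. Hagerup~\cite{Hag18} lowered the space needed for linear time to each of $n+(4/5)m+O(\log n)$, $O(n\log\log(4+m/n))$ and $O(n\log^{(k)}n)$ bits, where $\log^{(k)}$ is the $k$-fold iterated logarithm and $k$ is any constant. He also gave an algorithm that uses $O(n)$ bits and $O(n+m\log^* n)$ time, which a recent account~\cite{ElbKM25} still lists as the state of the art. Choudhari, Gupta and Sharma~\cite{ChoGS18} used randomized dictionaries to reach $O(m+n\log^* n)$ time, with high probability, with $O(n)$ bits. Sublinear space bounds are known for special classes such as planar graphs~\cite{ElbKM25,IzuO20}. For general graphs, none of these results combines linear time with $O(n)$ bits.

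The standard applications of DFS have been studied in the same setting. For topological sorting and for the strongly connected components (SCCs) of a directed graph, linear time is possible with $O(n\log\log n)$ bits~\cite{ElmHK15} or with $O(n\log(2+m/n))$ bits~\cite{Hag18}. In an undirected graph, a \emph{cut vertex} or a \emph{bridge} is a vertex or an edge, respectively, whose deletion disconnects its connected component. A \emph{biconnected component} (BCC) is a maximal connected subgraph that has at least one edge and no cut vertex of its own. As in~\cite{Hag18}, a \emph{2-edge-connected component} (2ECC) is either a bridge with its endpoints or a maximal connected bridgeless subgraph with at least one edge. Following work in~\cite{BanCR16,ChaRS16,KamKL16}, Hagerup~\cite{Hag18} computed all of these in $O(n+m\log^* n)$ time with $O(n)$ bits.

\section{New Results and Techniques}

Our main result, Theorem~\ref{thm:main}, is a deterministic lexicographic DFS that works in $O(n+m)$ time with $(1+\epsilon)n$ bits, for every fixed $\epsilon>0$. The stack can therefore be made to cost an arbitrarily small fraction of what the color bits cost. More generally, we obtain $2^{O(k)}(n+m)$ time with $n+O((n/k)\log(2k))$ bits for $1\le k\le\log n$. If $k$ is a small multiple of $\log\log n$, this yields $n+o(n)$ bits within the time bound $O((n+m)\log n)$ for which $(\log 3+\epsilon)n$ bits were known. Neither incoming adjacency arrays nor cross links between arrays are needed.

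The algorithm is developed in two steps. The first step achieves $O(n)$ bits. A piece of the stack is represented by its set of vertices and by approximate positions in adjacency arrays, and it is restored by making its vertices white and finding them again. This idea is due to Elmasry et al.~\cite{ElmHK15}. The use of finer approximations closer to the top of the stack appears in~\cite{Hag18} and, for positions in adjacency arrays, in~\cite{ChoGS18}. Short codes for exact positions go back to~\cite{BanCR16,Hag18,KamKL16}. We combine these ingredients in a recursion that halves time intervals, in the manner of the oblivious simulation of Pippenger and Fischer~\cite{PipF79}, and that stops as soon as the positions are exact. The recursion tree then has only $O(\sqrt{1+m/n})$ nodes. Every node can afford a pass over all $n$ vertices, so that no dictionaries are required and no factor of $\log^* n$ arises.

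The second step forgets all but about $n/k$ stack entries completely. A forgotten part of the stack is recovered by repeating the search up to the time when that part was last available. There is no room for a second array of color bits, but none is needed. An initial part of a DFS inspects only vertices that it discovers itself, so it can be repeated on the current array with the meanings of 0 and 1 exchanged. This flips the bits of the vertices in question, and a further repetition flips them back. Repeating a computation in order to undo its effect on memory is familiar from reversible and catalytic computing~\cite{Ben73,Buh14}.

In Section~\ref{sec:appl} we solve all of the application problems mentioned above in $O(n+m)$ time with $O(n)$ bits. For directed graphs we run the search backwards, refining the approach of~\cite{ElmHK15}. For undirected graphs we replace lowpoints by two counts that are cheap to maintain on top of any DFS.

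In Section~\ref{sec:lower} we use the method of Borodin and Cook~\cite{BorC82} to prove that a lexicographic DFS in time $T$ with $S$ bits has $TS=\Omega(nm)$, even if it is randomized and has cross links at its disposal. Hence the space needed for a lexicographic DFS in linear time is $\Theta(n)$ bits for all $m\ge n$. We do not determine the best constant factor: For a running time of $C(n+m)$ our lower bound is $\Omega(n/C)$ bits, while our upper bound exceeds $n$ bits. The lower bound makes no claim about other search orders or about the applications.

\section{Preliminaries}

The model of computation is a word RAM with words of $\Theta(\log n)$ bits, read-only input and write-only output. The input graph has the vertex set $V=\{1,\ldots,n\}$ and no loops or parallel edges. In constant time we can obtain the (out)degree $\dg(v)$ of a vertex $v$ and, for $0\le p<\dg(v)$, the (out)neighbor $\head(v,p)$ in position $p$ of its adjacency array. Arrays of inneighbors are assumed only for the computation of SCCs.

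We add an artificial vertex $0$ with the adjacency array $1,\ldots,n$. Let $\Delta\ge1$ be the smallest power of 4 for which $n\Delta$ is at least the total length of all adjacency arrays, that of vertex 0 included. Then
\[
n\Delta=O(n+m)\qquad\text{and}\qquad \Delta<4n .
\]

A stack \emph{entry} is a pair $(v,p)$ with $0\le p\le\dg(v)$, and $p$ is called its \emph{pointer}. Initially the stack holds only $(0,0)$ and all vertices in $V$ are white. A \emph{move} takes the top entry $(v,p)$ and increments $p$ as long as $p<\dg(v)$ and $\head(v,p)$ is not white. The number of increments is the \emph{length} of the move. If now $p=\dg(v)$, the move pops the entry. Otherwise it \emph{discovers} $w=\head(v,p)$, i.e., makes $w$ nonwhite and pushes $(w,0)$, and $w$ becomes a child of $v$. The children of $0$ are the roots of the DFS forest. The lexicographic DFS consists of $2n+1$ moves of total length at most $n\Delta$. \emph{Preorder} and \emph{postorder} list $V$ in the order of the pushes and of the pops, respectively.

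To carry out the DFS means to report its edge inspections, discoveries and withdrawals in order. A withdrawal from $w$ to its parent $v$ is reported at the start of the move after the pop, when the top entry $(v,p)$ satisfies $\head(v,p)=w$. Thus a move accesses no old entry other than the top one.

We write integers $x\ge0$ in the Elias code~\cite{Eli75}, which uses $2\lfloor\log(x+1)\rfloor+1$ bits. By concavity, a list of at most $q$ integers with sum at most $s$ then occupies
\begin{equation}\label{eq:code}
O(q\log(2+s/q))
\end{equation}
bits. A subset of $V$ is stored as the list of the gaps between its sorted elements, so that (\ref{eq:code}) applies with $s=n$. Codes of integers bounded by $n^{O(1)}$ can be written and read in constant time with a table of $O(\sqrt n\log n)$ bits that is built in $O(n)$ time. On a bit stack we write codes in mirror image so that they can be popped.

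The following known data structures are used only in Section~\ref{sec:appl}.

\begin{lemma}[Choice dictionary \cite{HagK16}]\label{lem:choice}
After $O(n)$ initialization time, a subset $U$ of $V$ can be maintained in $O(n)$ bits so that insertion, deletion, membership tests and the retrieval of some element take constant time and $U$ can be enumerated in $O(|U|+1)$ time.
\end{lemma}

With one such dictionary for the vertices reached and one for those still to be scanned, we can perform a \emph{local search}: Given a vertex $u$ and a constant-time test for being an allowed vertex, it lists the set $C$ of vertices reachable from $u$ through allowed vertices, and the edges within $C$, in $O(\sum_{v\in C}(1+\dg(v)))$ time. This includes the time to empty the dictionaries again.

\begin{lemma}[{\cite[Corollary 5.3 and Lemma 4.4]{Hag18}}]\label{lem:arrays}
Each of the following can be set up in $O(n)$ time and occupies $O(n)$ bits:
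\begin{itemize}
\item[(a)] An array of $n$ initially empty bit strings, each always of length $O(\log n/\log\log n)$ and together of length $O(n)$, with reading and writing in constant amortized time.
\item[(b)] For given $\ell_1,\ldots,\ell_n=O(\log n)$ with sum $O(n)$, an array of $n$ fields of $\ell_1,\ldots,\ell_n$ bits, with reading and writing in constant time.
\end{itemize}
\end{lemma}

\section{Depth-First Search}

\subsection{Sketches of the Stack}

A \emph{slice} is a sequence $X=((v_1,p_1),\ldots,(v_q,p_q))$ of entries that are consecutive on the stack, from bottom to top, at some time during the DFS. It is a \emph{top slice} while it is a suffix of the current stack. The definition of a move implies for $1\le i<q$ that
\begin{equation}\label{eq:slice}
\head(v_i,p_i)=v_{i+1},\text{ and }\head(v_i,p)\text{ was discovered before }v_{i+1}\text{ for all }p<p_i .
\end{equation}
For an integer $g\ge1$, the \emph{$g$-sketch} of $X$ consists of $q$, $v_1$, $p_q$, the set $\{v_2,\ldots,v_q\}$ and the list of the numbers $\lfloor p_i/g\rfloor$ for $i=1,\ldots,q-1$. The sketch of an empty slice records only that $q=0$. The pointers in a slice sum to at most $n\Delta$. By (\ref{eq:code}), the $g$-sketch of a slice with at most $q$ entries therefore occupies
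\begin{equation}\label{eq:size}
O\Bigl(q\log\Bigl(2+\frac nq\Bigr)+q\log\Bigl(2+\frac{n\Delta}{qg}\Bigr)+\log n\Bigr)
\end{equation}
bits.

\begin{lemma}\label{lem:unfold}
Given the $g$-sketch of a slice of $q\ge1$ entries of the current stack or of an earlier stack, the entries can be enumerated from bottom to top in $O(qg)$ time with $O(\log n)$ additional bits. Only color bits of vertices already discovered by the DFS are accessed, and all color bits end up unchanged.
\end{lemma}

\begin{proof}
Make $v_2,\ldots,v_q$ white. Then proceed for $i=1,\ldots,q-1$ under the invariant that $v_i$ is known and that, among the vertices discovered by the DFS, exactly $v_{i+1},\ldots,v_q$ are white. Scan the array of $v_i$ from position $g\lfloor p_i/g\rfloor$ until a white vertex is met. By (\ref{eq:slice}), the vertices in positions before $p_i$ were discovered before $v_{i+1}$. They are not among $v_{i+1},\ldots,v_q$ and hence are not white. The scan thus stops in position $p_i$ after at most $g$ steps. Report $(v_i,p_i)$ and make $v_{i+1}=\head(v_i,p_i)$ nonwhite. Finally report $(v_q,p_q)$.
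\end{proof}

\begin{lemma}\label{lem:fold}
Let $1\le L\le4n$. If the entries of a slice can be enumerated from bottom to top, as often as desired, in time $t$ each time, then its $g$-sketch can be computed in $O(\lceil n/L\rceil t+n)$ time with $O(L+\log n)$ additional bits.
\end{lemma}

\begin{proof}
One enumeration yields everything except the sorted set. To obtain the latter, divide $V$ into $\lceil n/L\rceil$ ranges of at most $L$ consecutive vertices. For each range in turn, enumerate the slice, mark those of $v_2,\ldots,v_q$ that lie in the range in a vector of $L$ bits, and scan the vector.
\end{proof}

\begin{lemma}\label{lem:path}
An initially empty slice that never has more than $q$ entries can be maintained in $O(q\log(2+n\Delta/q)+(\log n)^2)$ bits so that pushing, popping and accessing the top entry take constant amortized time and the entries can be enumerated from bottom to top in $O(q)$ time.
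\end{lemma}

\begin{proof}
Let $b=\lceil\log(n+1)\rceil$ and keep up to $2b$ top entries explicitly. When there are $2b$ explicit entries, pack the lower $b$ of them into a group on a bit stack. A group consists of its first vertex, the codes of its $b$ pointers and its length in bits. By (\ref{eq:slice}), it can be unpacked in $O(b)$ time. When no explicit entry is left, unpack the top group, if any. Packing and unpacking both leave exactly $b$ explicit entries, so at least $b$ pushes or pops separate any two such events. The first vertices and lengths take $O((q/b)\log n)=O(q)$ bits, and (\ref{eq:code}) bounds the space for the pointers.
\end{proof}

\subsection{Linear Time with $O(n)$ Bits}\label{sec:linear}

Fix a power $L$ of 2 with $\sqrt\Delta\le L\le4n$ and let $\kappa=\lceil n/L\rceil$. A \emph{window} is the part of the stack above some fixed height, called its \emph{floor}. While working with a window we count its entries, and we \emph{halt} the DFS as soon as their number is $0$ or $2L$.

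\begin{lemma}\label{lem:advance}
Given the $\Delta$-sketch of a window with between $1$ and $2L-1$ entries, we can execute the next $L$ moves, or all moves until the DFS halts if these are fewer, and obtain the $\Delta$-sketch of the resulting window. This takes $O(n\Delta)$ time and, apart from the color bits, $O(L\log(2\kappa)+\sqrt n\log n)$ bits. Only color bits of vertices discovered by the end of the last move executed are accessed.
\end{lemma}

\begin{proof}
Let $J=\log_4\Delta$ and, for $j=0,\ldots,J$, let
\[
q_j=L/2^j\qquad\text{and}\qquad g_j=\Delta/4^j .
\]
These are positive integers, since $2^J=\sqrt\Delta\le L$, and $g_J=1$. Level $j$ owns a buffer $B_j$ that holds a $g_j$-sketch. We place the given sketch in $B_0$ and call $\Adv(0)$, where $\Adv(j)$ is defined as follows.

If $j=J$, load the slice in $B_J$ into the structure of Lemma~\ref{lem:path}, execute $q_J$ moves on it (fewer if the DFS halts), and store the sketch of the resulting slice in $B_J$.

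If $j<J$, perform the following steps twice, omitting the second round if the DFS has halted.
\begin{enumerate}
\item Write the slice $X$ in $B_j$ as $YZ$, where $Z$ comprises the top $\min\{q_{j+1},|X|\}$ entries. Store the $g_{j+1}$-sketch of $Z$ in $B_{j+1}$.
\item Call $\Adv(j+1)$, and let $Z'$ be the slice that it leaves in $B_{j+1}$.
\item Replace the contents of $B_j$ by the $g_j$-sketch of $YZ'$.
\end{enumerate}
All sketches are computed with Lemma~\ref{lem:fold}. The enumerations that it needs are supplied by Lemma~\ref{lem:unfold}, or by Lemma~\ref{lem:path} at the end of a call of level $J$. In Step~3 we enumerate all of $X$, a slice of an earlier stack, ignore the entries of $Z$, and then enumerate $Z'$. The new sketch is built in a spare buffer.

Suppose that when $\Adv(j)$ is called, $B_j$ holds a top slice that is either the whole window or a part of it with exactly $q_j$ entries. We claim that the call executes $q_j$ moves, unless the DFS halts earlier, and leaves in $B_j$ what has become of that slice. Indeed, $q$ moves access no old entries other than the top $q$, and no entry below the window is accessed before the DFS halts. This proves the claim for $j=J$. For $j<J$, at the start of each round $X$ is the whole window or has at least $q_j-q_{j+1}=q_{j+1}$ entries. The recursive call therefore satisfies the hypothesis. It leaves $Y$ untouched, so that $YZ'$ is again a top slice, and the claim follows by induction.

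A slice at level $j$ has at most $2q_j$ entries. For $j\ge1$ this is because it starts with at most $q_j$ entries, and for $j=0$ it follows from the halting rule. Since $n/q_j\le2^j\kappa$ and $n\Delta/(q_jg_j)\le8^j\kappa$, the bound (\ref{eq:size}) shows that
\[
O\bigl(q_j(j+\log(2\kappa))+\log n\bigr)
\]
bits suffice for a buffer of level $j$. The buffers can be allocated in advance and take $O(L\log(2\kappa)+(\log n)^2)$ bits altogether. The same bound covers the structure of Lemma~\ref{lem:path}, the bit vector of Lemma~\ref{lem:fold} and the recursion. The table for the codes accounts for the remaining term.

A call of level $j$ computes $O(1)$ sketches, each from $O(\kappa)$ enumerations that take $O(q_jg_j)$ time apiece. Since $\kappa L\le5n$, the time spent by the call outside of its subcalls and of the moves is
\begin{equation}\label{eq:call}
O(n\Delta/8^j+n).
\end{equation}
There are at most $2^j$ calls of level $j$, and
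\[
\sum_{j=0}^J2^j(n\Delta/8^j+n)=O(n\Delta+n\sqrt\Delta)=O(n\Delta).
\]
The moves themselves take $O(n\Delta)$ time. Finally, every vertex whose color is inspected by a move was discovered earlier or is discovered by that move. Together with Lemma~\ref{lem:unfold}, this proves the last assertion.
\end{proof}

\begin{theorem}\label{thm:linear}
The lexicographic DFS of a directed or undirected graph with $n$ vertices and $m$ edges can be carried out in $O(n+m)$ time with $O(n)$ bits.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:advance} once, with $2n<L\le4n$ and with the whole stack as the window.
\end{proof}

\subsection{Linear Time with $(1+\epsilon)n$ Bits}

\begin{theorem}\label{thm:main}
For every integer $k$ with $1\le k\le\log n$, the lexicographic DFS of a directed or undirected graph with $n$ vertices and $m$ edges can be carried out deterministically in $2^{O(k)}(n+m)$ time with $n+O((n/k)\log(2k))$ bits of working memory. In particular, for every fixed $\epsilon>0$ and all sufficiently large $n$, it can be carried out in $O(n+m)$ time with at most $(1+\epsilon)n$ bits.
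\end{theorem}

\begin{proof}
Let $L$ be the power of 2 with $n/k\le L<2n/k$. We may assume that $n\ge256$, so that $L\ge2\sqrt n>\sqrt\Delta$. Then Lemma~\ref{lem:advance} applies with $\kappa\le k$.

Divide the DFS into \emph{phases} $1,\ldots,r$. Phase $i$ works with the window whose floor is $f_iL$, where $f_1=0$, and lasts until the DFS halts. If the window then has $2L$ entries, the phase ends \emph{high} and $f_{i+1}=f_i+1$. If the window is empty, the phase ends \emph{low}. In that case the DFS is complete if $f_i=0$, and otherwise $f_{i+1}=f_i-1$. Every phase except the first starts with exactly $L$ entries in its window and so comprises at least $L$ moves. Since $(2n+1)/L\le3k$, we have $r\le3k+1$, and each phase can be executed with at most $3k$ applications of Lemma~\ref{lem:advance}.

We claim that for $i\ge2$, the initial window of phase $i$ is one half of the final window of some phase $\pi(i)<i$. If phase $i-1$ ends high, it is the upper half of the final window of phase $\pi(i)=i-1$. If phase $i-1$ ends low, let $\pi(i)$ be the largest $s<i$ with $f_s=f_i$. Such an $s$ exists because the sequence $f_1,f_2,\ldots$ starts at $0$, changes in steps of $\pm1$, and has $f_{i-1}=f_i+1$. For the same reason, $f_{s+1},\ldots,f_{i-1}$ all exceed $f_i$. Thus phase $s$ ends high, and the phases $s+1,\ldots,i-1$ do not touch the lower half of its final window. That half is the initial window of phase $i$. We tabulate $f_i$ and $\pi(i)$ when phase $i-1$ is completed for the first time.

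Let $V_i$ be the set of vertices discovered in the phases $1,\ldots,i$. For $c\in\{0,1\}$ we define a procedure $\Run(i,c)$ with the following specification.
\begin{quote}
If all vertices in $V_i$ have the color bit $c$, then, whatever the other color bits may be, $\Run(i,c)$ flips exactly the bits of $V_i$ and leaves the sketch of the final window of phase $i$ in $B_0$.
\end{quote}
The call $\Run(1,c)$ stores the sketch of $((0,0))$ in $B_0$ and executes phase 1, interpreting $c$ as white. For $i\ge2$, the call $\Run(i,c)$ does the following.
\begin{enumerate}
\item Call $\Run(i-1,c)$.
\item Call $\Run(\pi(i),1-c)$ and then $\Run(\pi(i),c)$.
\item Replace the sketch in $B_0$ by that of the half that is the initial window of phase $i$.
\item Execute phase $i$.
\end{enumerate}
Steps 3 and 4 interpret $c$ as white, and Step~3 uses Lemmas \ref{lem:unfold} and~\ref{lem:fold}.

We verify the specification by induction on $i$. After Step~1 the vertices in $V_{i-1}$ have the bit $1-c$, and those in $V_i\setminus V_{i-1}$ still have the bit $c$. Since $V_{\pi(i)}\subseteq V_{i-1}$, the first call in Step~2 is legitimate and changes the bits of $V_{\pi(i)}$ to $c$. This makes the second call legitimate. It changes them back and leaves the final window of phase $\pi(i)$ in $B_0$. At this point the colors of all vertices in $V_i$ are as in the true DFS at the start of phase $i$. By Lemmas \ref{lem:unfold} and~\ref{lem:advance}, Steps 3 and~4 access no other color bits. They therefore behave exactly as in the true DFS and flip precisely the bits of $V_i\setminus V_{i-1}$. The last argument also settles the case $i=1$.

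The main program sets all color bits to 0, calls $\Run(1,0)$ and then, for $i=2,3,\ldots$ until the DFS is complete, performs Steps 2--4 of $\Run(i,0)$. Step~1 is omitted because its effect on the color bits is already in place. Events are reported during the first call and during these outermost executions of Step~4, and at no other time. Thus every event is reported once and in the right order.

If $t_i$ is the maximum time taken by a call $\Run(i',c)$ with $i'\le i$, then $t_1=O(kn\Delta)$ and $t_i\le3t_{i-1}+O(kn\Delta)$. The total time is consequently $O(3^rkn\Delta)=2^{O(k)}(n+m)$.

No sketch has to be preserved across any of the calls in Steps 1 and~2. All calls can therefore share one set of buffers, and a pending call needs only $O(\log n)$ bits of its own. The recursion and the table of $f$ and $\pi$ take $O(k\log n)$ bits. Adding the $n$ color bits and the space of Lemma~\ref{lem:advance}, we obtain
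\[
n+O(L\log(2k)+\sqrt n\log n+k\log n)=n+O((n/k)\log(2k))
\]
bits. For the last assertion, let $k$ be a sufficiently large constant.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Strongly Connected Components and Topological Sorting}

\begin{lemma}\label{lem:reverse}
The vertices of a graph can be enumerated in the reverse of the postorder of the lexicographic DFS in $O(n+m)$ time with $O(n)$ bits.
\end{lemma}

\begin{proof}
Consider the calls of $\Adv$ made by the algorithm of Theorem~\ref{thm:linear}. The \emph{record} of a call of level $j$ consists of
\begin{itemize}
\item[(a)] the contents of $B_j$ and the height of the stack at the start of the call;
\item[(b)] the set of vertices discovered during the call;
\item[(c)] the list of the numbers $\lfloor a/g_j\rfloor$, where $a$ ranges over the lengths of the moves executed during the call.
\end{itemize}
There are at most $q_j$ such moves, and their lengths sum to at most $n\Delta$. By (\ref{eq:code}) and (\ref{eq:size}), the record occupies $O(q_j(j+1)+\log n)$ bits. The record of the call of level 0 is obtained from one ordinary execution.

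Given its record and the colors at its end, a call of level $j$ can be \emph{replayed}: Make the vertices in (b) white, restore (a), and execute $\Adv(j)$ again, but begin each move by adding $g_j\lfloor a/g_j\rfloor$ to the pointer. Only positions that the move would have passed anyway are skipped, and each move now takes $O(g_j)$ amortized time. By (\ref{eq:call}), the replay takes time
\begin{equation}\label{eq:replay}
O\Bigl(q_jg_j+\sum_{i=j}^J2^{i-j}(n\Delta/8^i+n)\Bigr)=O(n\Delta/8^j+2^{J-j}n).
\end{equation}

We now describe a procedure $\Rev(j)$. Given the record of a call of level $j$ and the colors at its end, it outputs in reverse order the vertices of $V$ popped during the call and resets the colors to those at the start of the call.

If $j<J$, replay the call and create the records of its one or two direct subcalls along the way. Part (a) is copied. Part (b) is found in $O(n)$ time by comparing the colors after the subcall with a copy made before it, for which one array of $n$ bits is shared by all levels. Part (c) is available because the replay determines the exact length of every move. Then apply $\Rev(j+1)$ to the subcalls, the later one first.

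If $j=J$, replay the call, pushing the type and the length $a$ of each move on a bit stack, and keep the final slice in the structure of Lemma~\ref{lem:path}. Then undo the moves in reverse order. To undo a move that pushed $(w,0)$, pop that entry, make $w$ white and subtract $a$ from the pointer of the new top entry. To undo a move that popped $w$, first determine $w$. It is $\head(v,p)$ if the slice has a top entry $(v,p)$, and if the slice is empty, it is the first vertex of the sketch in (a). Output $w$ unless $w=0$, and push $(w,\dg(w)-a)$.

The call $\Rev(0)$ produces the required sequence. At most two records per level are stored at any time, so the space is $O(n)$ bits. Each call of level $j$ is treated once, at the cost (\ref{eq:replay}). Since $J+1\le2^J$, the total time is
\[
O\Bigl(\sum_{j=0}^J(n\Delta/4^j+2^Jn)\Bigr)=O(n\Delta+4^Jn)=O(n+m).\qedhere
\]
\end{proof}

\begin{theorem}
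In $O(n+m)$ time and with $O(n)$ bits we can compute
\begin{itemize}
\item[(a)] a topological sorting of a directed acyclic graph;
\item[(b)] the SCCs, with their vertices and edges, of a directed graph given with arrays of outneighbors and of inneighbors.
\end{itemize}
\end{theorem}

\begin{proof}
In an acyclic graph, reverse postorder is a topological order. For (b) we use the algorithm of Kosaraju and Sharir~\cite{Sha81}, which steps through the vertices in reverse postorder. Whenever it meets a vertex $u$ that is not yet assigned to an SCC, the next SCC consists of the vertices from which $u$ can be reached through unassigned vertices. We find it by a local search over the arrays of inneighbors and mark its vertices in a separate array of $n$ bits. Each vertex takes part in one local search.
\end{proof}

\subsection{Biconnected and 2-Edge-Connected Components}

Let the graph be undirected, so that every edge joins a vertex to one of its ancestors in the DFS forest. Let $w$ be a nonroot vertex with parent $v$, and let $T_w$ be the set of descendants of $w$, including $w$. Call $w$ \emph{separated} if $v$ is the only vertex outside $T_w$ with a neighbor in $T_w$. For $y\in T_w$, let $o_w(y)$ be the number of neighbors of $y$ outside $T_w$, and define
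\[
\alpha(w)=\sum_{y\in T_w}\min\{2,o_w(y)\},\qquad
\beta(w)=|\{y\in T_w: y\text{ is adjacent to }v\}| .
\]

\begin{lemma}\label{lem:counts}
The edge $\{v,w\}$ is a bridge exactly if $\alpha(w)=1$, and $w$ is separated exactly if $\alpha(w)=\beta(w)$.
\end{lemma}

\begin{proof}
We have $\alpha(w)=1$ exactly if $\{v,w\}$ is the only edge that leaves $T_w$. Moreover, every $y\in T_w$ contributes at least as much to $\alpha(w)$ as to $\beta(w)$, with equality exactly if $y$ has no neighbor outside $T_w$ other than $v$.
\end{proof}

\begin{theorem}
The cut vertices and the bridges of an undirected graph, as well as its BCCs and 2ECCs with their vertices and edges, can be computed in $O(n+m)$ time with $O(n)$ bits.
\end{theorem}

\begin{proof}
We first extend the DFS of Theorem~\ref{thm:linear} so that it can apply the tests of Lemma~\ref{lem:counts} when it withdraws from $w$ to $v$.

For each white vertex $y$ maintain $\mu(y)$, the minimum of 2 and the number of discovered neighbors of $y$ in $V$. Also maintain the sum $\Phi$ of $\mu$ over all white vertices. When a vertex $u$ is discovered, subtract $\mu(u)$ from $\Phi$. Then, for every white neighbor $y$ of $u$ with $\mu(y)<2$, increment $\mu(y)$ and $\Phi$. Let $c(u)$ be the number of such neighbors. We have $\sum_uc(u)\le2n$, and the absolute values of all changes to $\Phi$ sum to at most $4n$.

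Let $\Phi_w$ be the value of $\Phi$ just before $w$ is discovered. At that time every $y\in T_w$ is white and has $\mu(y)=\min\{2,o_w(y)\}$, since its neighbors outside $T_w$ are proper ancestors of $w$. No white vertex outside $T_w$ has a neighbor in $T_w$. When the DFS withdraws from $w$, we therefore have $\alpha(w)=\Phi_w-\Phi$. To have $\Phi_w$ available, keep its value for the current vertex in a register, and keep the differences between the values for consecutive vertices of the DFS stack on a bit stack, each as a sign and a code. The differences belong to disjoint time intervals, so their absolute values sum to at most $4n$, and they occupy $O(n)$ bits.

As concerns $\beta$, observe that if $w$ is separated, then $v$ is the first discovered neighbor of each of its neighbors in $T_w$, so that $\beta(w)\le c(v)$. In a preliminary DFS compute the numbers $\ell_u=\lceil\log(c(u)+2)\rceil$, whose sum is $O(n)$, and store them according to Lemma~\ref{lem:arrays}(a). Then use Lemma~\ref{lem:arrays}(b) to give each $u\in V$ a counter $e(u)$ of $\ell_u$ bits that stays at $2^{\ell_u}-1$ if it is incremented further. Whenever the main DFS discovers a vertex $y$, reset the counter of its parent (if $y$ is not a root) to 0 and then increment the counters of all discovered neighbors of $y$. When the DFS withdraws from $w$ to $v$, we have $e(v)=\min\{\beta(w),2^{\ell_v}-1\}$. Since $c(v)<2^{\ell_v}-1$, the vertex $w$ is separated exactly if $\alpha(w)=e(v)<2^{\ell_v}-1$.

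The rest follows from the standard relations between DFS and connectivity~\cite{Tar72}. Every bridge is a tree edge and is thus recognized. A nonroot is a cut vertex exactly if it has a separated child, and a root is a cut vertex exactly if it has at least two children. We mark the cut vertices in a bit array and output them at the end.

The BCCs correspond bijectively to the separated vertices. The BCC of $w$ is induced by $v$ and by the set $C$ of those vertices in $T_w$ that lie in $T_{w'}$ for no separated proper descendant $w'$ of $w$. When the DFS withdraws from $w$, we output this BCC and mark the vertices of $C$ as \emph{retired}. Just before this, $C$ is the set of unretired vertices in $T_w$. It is connected, and $v$ is its only unretired outside neighbor. Hence a local search from $w$ that avoids $v$ and the retired vertices finds $C$. All edges of the BCC appear in the arrays of the vertices in $C$, and each vertex is retired at most once, so the total time is linear.

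The 2ECCs are found in the same way, with a separate set of marks. When the DFS withdraws from $w$ over a bridge, output the bridge. When it withdraws from $w$ over a bridge or from a root $w$, the unretired vertices in $T_w$ form a connected component of the graph without its bridges. Find them by a local search as above, retire them, and output them with their edges if there are at least two of them.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

In this section the input graph is undirected and the algorithm may also use cross links. That is, it may call $\mate(v,p)$, which returns the position of $v$ in the array of $\head(v,p)$. The result carries over to directed graphs if each edge is replaced by two antiparallel edges.

Given positive integers $N$, $K$ and $D$, let $M=NK$ and choose $b_1,\ldots,b_M\in\{0,1\}$ independently and uniformly at random. For $x=1,\ldots,N$, let $z_x=b_1\oplus\cdots\oplus b_{xK}$. We construct a random graph $H$ whose DFS spells out $z_1,\ldots,z_N$ a total of $K$ times. It has the following vertices and edges.
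\begin{itemize}
\item \emph{Rail vertices} $(j,r)$ for $0\le j\le M$ and $r\in\{0,1\}$. For $j\ge1$, a \emph{rail edge} joins $(j-1,r)$ to $(j,r\oplus b_j)$.
\item A path of \emph{decoys} $d_1,\ldots,d_D$, each of which is adjacent to every rail vertex.
\item A path of \emph{hubs} $h_1,\ldots,h_K$. The hub $h_1$ is adjacent to $(M,0)$ and $(M,1)$, and $h_K$ is adjacent to $(0,1)$.
\item \emph{Tokens} $y(x,r,i)$ for $1\le x\le N$, $r\in\{0,1\}$ and $1\le i\le K$. The token $y(x,r,i)$ is adjacent to $(xK,r)$ and to $h_i$.
\end{itemize}
Thus $H$ has at most $D+5M+2$ vertices and exactly $2DM+3D+6M+K+1\le13DM$ edges.

The vertices are numbered in a fixed way, beginning with $d_1$. The array of a decoy starts with the next decoy or, in the case of $d_D$, with $(0,0)$. The array of a hub starts with the next hub or, in the case of $h_K$, with $(0,1)$, and it continues with the tokens of the hub in the order of increasing $x$. The array of a rail vertex starts with a \emph{random part} that holds its $D$ decoys and its one or two rail neighbors. Their order is determined by an independent, uniformly random assignment of \emph{labels} to the positions, a label being the name of a decoy or one of ``forward'' and ``backward''. The random part is followed first by the adjacent hub and then by the adjacent tokens, if there are any. All remaining orders are fixed arbitrarily.

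The lexicographic DFS of $H$ passes through the decoys, follows the rail from $(0,0)$ to $(M,z_N)$, passes through the hubs, and follows the other rail from $(0,1)$ to its end. As it withdraws along the second rail, it discovers all tokens of the form $y(x,1\oplus z_x,i)$. Subsequently, for $i=K,\ldots,1$, the hub $h_i$ discovers the tokens
\begin{equation}\label{eq:run}
y(1,z_1,i),\ y(2,z_2,i),\ \ldots,\ y(N,z_N,i),
\end{equation}
which are consecutive in preorder.

\begin{lemma}\label{lem:guess}
A deterministic procedure that makes at most $MD/64$ calls of $\dg$, $\head$ and $\mate$ on $H$ guesses $(z_1,\ldots,z_N)$ correctly with probability at most $2^{1-N/8}$.
\end{lemma}

\begin{proof}
Let $\tau=\lfloor MD/64\rfloor$. A call whose answer is not fixed in advance refers to one slot in the random part of a rail vertex. It specifies the slot either by its position or, in the case of a call of $\mate$ at a decoy, by a decoy label. We \emph{expose} the slot, i.e., tell the procedure both its position and its label. If the slot holds a rail edge, we also reveal the bit $b_j$ that governs the edge and expose the slot of the edge at its other endpoint. This information determines the answer, and each call exposes at most two slots. Conditioned on all that has been told, the unexposed labels of each rail vertex are assigned uniformly to its unexposed positions, and the unrevealed bits are independent and uniform.

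A \emph{hit} is a call that refers to a previously unexposed slot holding a rail edge. The number of revealed bits is at most the number of hits. A hit at a vertex is \emph{late} if at least $D/2$ slots of that vertex were exposed before it, and \emph{early} otherwise. At most $4\tau/D$ vertices ever have $D/2$ or more exposed slots, so there are at most $8\tau/D\le M/8$ late hits. Whatever the history, the next call is an early hit with probability at most $2/(D/2)=4/D$. With $s=\lceil M/4\rceil$, the probability of at least $s$ early hits is therefore at most
\[
\binom{\tau}{s}\Bigl(\frac4D\Bigr)^s\le\Bigl(\frac{eM}{16s}\Bigr)^s\le(e/4)^{M/4}\le2^{-N/8}.
\]
In the opposite case, fewer than $3M/8$ bits are revealed. Then more than $5N/8$ of the $N$ blocks $b_{(x-1)K+1},\ldots,b_{xK}$ contain an unrevealed bit, and the parities of these blocks are independent and uniform. Since $(z_1,\ldots,z_N)$ determines the parities of all blocks, the guess is then correct with probability at most $2^{-5N/8}$.
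\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\le m\le\binom n2$, $T\ge m$ and $S\ge\log n$. Suppose that a deterministic or randomized algorithm runs for at most $T$ steps with at most $S$ bits of working memory and, for every undirected graph with $n$ vertices and at most $m$ edges, outputs the preorder of the lexicographic DFS with probability at least $1/2$. Then $TS=\Omega(nm)$. In particular, $T=O(n+m)$ implies $S=\Omega(n)$.
\end{theorem}

\begin{proof}
Let $K=\lceil3328\,T/m\rceil=\Theta(T/m)$. If $K>n/13$, then $T=\Omega(nm)$ and we are done. Otherwise $n\ge13$ and $T\le nm$. Take $N=\lfloor n/(13K)\rfloor$ and $D=\lceil m/(2n)\rceil$. Then $n/26\le M\le n/13$ and $D\le\min\{m/n,\,n/4+1\}$, so $H$ has at most $n$ vertices and at most $m$ edges. Pad it with isolated vertices until it has exactly $n$ vertices. Since $MD\ge m/52$, we also have $T/K\le MD/64$.

By averaging, we can fix the random choices of the algorithm for all of its steps so that it is correct with probability at least $1/2$ over the choice of $H$. Let a \emph{configuration} consist of the contents of the working memory, including all registers, and the number of the current step. There are at most $2^S(T+1)$ configurations. Each of them defines a procedure as in Lemma~\ref{lem:guess}: Run the algorithm from that configuration for $\lfloor T/K\rfloor$ steps and, if the first $N$ vertices output are tokens, take their second coordinates as the guess. Otherwise guess arbitrarily.

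In a correct execution the $K$ sequences (\ref{eq:run}) are output during disjoint time intervals, one of which has at most $\lfloor T/K\rfloor$ steps. The procedure defined by the configuration at the start of that interval guesses correctly. A union bound over all configurations now gives
\[
1/2\le2^S(T+1)\,2^{1-N/8}.
\]
Hence $N\le8(S+\log(T+1)+2)=O(S)$. On the other hand, $N\ge n/(26K)=\Omega(nm/T)$.
\end{proof}

\end{document}
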